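\documentclass[a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)},ref=\roman*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\mt}{\widetilde M}
\newcommand{\wh}{\widetilde h}
\newcommand{\wf}{\widetilde f}
\newcommand{\wl}{\widetilde\Lambda}

\title[Accessibility for collapsed Anosov flows]{A short proof of accessibility for collapsed Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

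\begin{document}

\begin{abstract}
Fenley and Potrie proved that a non-wandering collapsed Anosov flow is accessible when the fundamental group of the manifold is not virtually solvable. We give a short proof of this theorem for general collapsed Anosov flows, not only strong ones. It takes place in the orbit space of the Anosov flow, and uses neither geometrization nor the earlier results on partial hyperbolicity in hyperbolic and Seifert manifolds.
\end{abstract}

\maketitle

\section{Introduction}

For a conservative partially hyperbolic diffeomorphism of a 3-manifold, ergodicity follows from accessibility \cite{BW,HHU-acc}. Hertz, Hertz and Ures conjectured that ergodicity can fail only in manifolds with virtually solvable fundamental group (see \cite{HHU-dim3,CHHU}). The conjecture was proved by Fenley and Potrie in two steps. One is a classification \cite{FP-class}, which reduces the problem to the \emph{collapsed Anosov flows} of \cite{BFP}. These are the diffeomorphisms obtained from a self orbit equivalence $\beta$ of an Anosov flow through a semiconjugacy $h$ that takes orbits to center curves. The other step is the following result of \cite{FP-caf}, which we reprove here.

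\begin{thmintro}\label{t.main}
Let $M$ be a closed 3-manifold with $\pi_1(M)$ not virtually solvable, and let $f:M\to M$ be a collapsed Anosov flow for which every point is non-wandering. Then $f$ is accessible. Consequently, a volume preserving $C^{1+}$ collapsed Anosov flow of $M$ is a K-system, hence ergodic and mixing.
\end{thmintro}

The definitions are recalled in \S\ref{s.background}. The main difficulty is that $h$ is only continuous, and nothing is assumed about the images of the weak stable and unstable leaves. For \emph{strong} collapsed Anosov flows, where these images are center stable and center unstable surfaces, there is a shortcut \cite[\S6.2]{FP-caf}.

In the general case, the proof in \cite{FP-caf} uses the geometric decomposition of $M$ and the results of \cite{BG} to reach three alternatives. In the first, a lift of an iterate of $\beta$ fixes a periodic lozenge. In the other two, $M$ is hyperbolic or Seifert, and accessibility is quoted from the main theorems of \cite{FP-hyp}. Feng and Ures \cite{FU} have recently removed the non-wandering hypothesis from Theorem~\ref{t.main}. Their proof passes through the same three alternatives, and settles the last two with a classification theorem that provides a strong collapse (see \cite{FP-pA}).

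We use instead the dichotomy of Barbot and Fenley between branching and skew flows. In the branching case, an iterate of $\beta$ fixes a lozenge because there are only finitely many branching leaves. The new part is the skew case (\S\ref{ss.skew}), where an elementary argument with three rays in the orbit space works for every $\beta$. It replaces all of the theory of hyperbolic and Seifert manifolds needed before. Apart from standard foliation theory, we quote only the background in \S\ref{s.background}. We keep the non-wandering hypothesis, which serves only to apply Theorem~\ref{t.HHU}.

Several ideas are borrowed. Producing an invariant $su$-leaf from a periodic lozenge, and ruling out an invariant closed curve in it, are ideas of \cite{FP-caf}. We prove the versions we need in Propositions~\ref{p.leaf} and~\ref{p.fixed}. Lemma~\ref{l.sides} is a short substitute for the boundary analysis of \cite[\S4]{FP-caf}, which in turn follows \cite{Fen-surf}. Lemma~\ref{l.triples} was suggested by Thurston's description of skew flows by triples of points \cite{Th}, although we do not use that description.

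\section{Background}\label{s.background}

Throughout, $M$ is a closed connected Riemannian 3-manifold and $\mt$ is its universal cover. A tilde denotes a lift to $\mt$.

\subsection{Topological Anosov flows}\label{ss.flows}

Let $\phi_t$ be a topological Anosov flow on $M$ (see \cite[\S5]{BFP}). The facts below are classical, and \cite{BM} is a general reference in the topological setting.

The lifted orbits are properly embedded lines. They are the fibers of a fibration of $\mt$ over a plane $\cO$, the \emph{orbit space}. The weak foliations induce transverse foliations $\cG^s$ and $\cG^u$ of $\cO$. Two orbits on a leaf of $\cG^s$ are asymptotic in the future in $\mt$, and two orbits on a leaf of $\cG^u$ are asymptotic in the past. An orbit $o\in\cO$ is \emph{periodic} if its stabilizer in $\pi_1(M)$ is non-trivial. The stabilizer is then infinite cyclic and translates $o$ along itself. Periodic orbits exist, and each leaf contains at most one.

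A \emph{lozenge} with \emph{corners} $o_1,o_2$ is a product region of $\cO$ bounded by four disjoint half leaves $A_i^s\subset\cG^s(o_i)$ and $A_i^u\subset\cG^u(o_i)$ issuing from the corners, with the following property: $A_1^u$ and $A_2^u$ meet the same leaves of $\cG^s$, and $A_1^s$ and $A_2^s$ meet the same leaves of $\cG^u$. A lozenge is determined by one corner and the two sides issuing from it. So a homeomorphism that preserves both oriented foliations and fixes one corner also fixes the other corner and the four sides. A non-trivial deck transformation fixing both corners translates one of them forward along the flow and the other backward \cite{Fen-qg}.

The next theorem combines \cite{Bar,Fen-an} with \cite[\S\S3--4]{Fen-br}. For topological flows see \cite[\S4]{Fen-gg} and \cite{BM}.

\begin{theorem}[Barbot, Fenley]\label{t.BF}
If $\pi_1(M)$ is not virtually solvable, one of the following holds.
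\begin{enumerate}
\item \emph{The flow is branching:} the leaf space of $\cG^s$ is not Hausdorff. Up to deck transformations there are finitely many non-separated leaves, and each contains a periodic orbit which is a corner of a lozenge.
\item \emph{The flow is skew:} $\cO$ can be identified with the strip
\[
\{(x,y)\in\RR^2 : x<y<x+1\}
\]
so that $x$ is constant on the leaves of $\cG^u$ and $y$ is constant on the leaves of $\cG^s$. The pairs of corners of lozenges are then exactly the pairs $(x,y)$, $(y,x+1)$.
\end{enumerate}
\end{theorem}

\subsection{Partially hyperbolic diffeomorphisms}\label{ss.ph}

A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if $Df$ preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles, and some iterate contracts $E^s$ and expands $E^u$, in both cases more strongly than it does $E^c$ at the same point. A \emph{center curve} is a curve tangent to $E^c$. The bundles $E^s$ and $E^u$ are tangent to invariant foliations whose leaves are lines. The words \emph{stable leaf} and \emph{unstable leaf} will always refer to these foliations or their lifts, and never to $\cG^s$ or $\cG^u$. Since the leaves in $M$ are lines,
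\begin{equation}\label{e.noloop}
\text{no stable or unstable leaf in $\mt$ contains both $z$ and $\gamma z$, if $\gamma\in\pi_1(M)\setminus\{1\}$.}
\end{equation}
The map $f$ is \emph{accessible} if any two points are joined by a finite chain of stable and unstable arcs.

\begin{theorem}[Burns--Wilkinson \cite{BW}; see {\cite[Theorem 2.2]{FP-hyp}}]\label{t.BW}
An accessible, volume preserving, $C^{1+}$ partially hyperbolic diffeomorphism of a closed 3-manifold is a K-system.
\end{theorem}

The following is proved in \cite{HHU-acc,HHU-dim3,HHU-tori}. This formulation is that of \cite[Theorem 2.4 and Remark 2.6]{FP-hyp}.

\begin{theorem}[Hertz--Hertz--Ures]\label{t.HHU}
Let $f$ be partially hyperbolic with orientable bundles, with every point non-wandering and $\pi_1(M)$ not virtually solvable. If $f$ is not accessible, it preserves a non-empty compact lamination $\Lambda$ with $C^1$ leaves tangent to $E^s\oplus E^u$ such that:
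\begin{enumerate}
\item $\Lambda$ extends to a foliation of $M$ without compact leaves;
\item in the completion of each component of $M\setminus\Lambda$, the bundle $E^c$ is uniquely integrable, and its integral curves are compact arcs with endpoints in $\Lambda$.
\end{enumerate}
\end{theorem}

\subsection{Collapsed Anosov flows}

\begin{definition}[\cite{BFP}]
A partially hyperbolic diffeomorphism $f$ is a \emph{collapsed Anosov flow} if $f\circ h=h\circ\beta$, where
\begin{itemize}
\item $\beta$ is a homeomorphism of $M$ that permutes the oriented orbits of a topological Anosov flow $\phi_t$;
\item $h:M\to M$ is continuous and homotopic to the identity, and each curve $t\mapsto h(\phi_t(z))$ is $C^1$ with non-zero derivative in $E^c$.
\end{itemize}
\end{definition}

Since $\beta$ takes asymptotic orbits to asymptotic orbits, its lifts preserve $\cG^s$ and $\cG^u$.

\subsection{Orientability}\label{ss.orient}

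Take a finite characteristic cover of $M$ in which the three bundles are orientable and the weak foliations are transversely orientable. The flow, $\beta$, $f$ and the homotopy from the identity to $h$ all lift, and the lift of $f$ can be chosen so that $f\circ h=h\circ\beta$ still holds.

Every point is non-wandering for the lift. Indeed, a small ball in $M$ contains points that return to it any prescribed number of times, and each return induces a permutation of the sheets over the ball. Two of these permutations must agree, and the iterate between those two returns brings a point of each sheet back to that sheet.

Accessibility of the lift implies that of $f$. We therefore assume these orientability conditions from now on.

\section{Idea of the proof of Theorem \ref{t.main}}

Suppose that $f$ is not accessible, and let $L$ be a leaf of $\wl$. Intersecting $L$ with the images of orbits under $\wh$ defines a map $\psi$ from an open subset of $\cO$ to $L$. We use hyperbolicity only through one fact: a path in $L$ whose forward iterates have bounded diameter lies in a stable leaf (Lemma~\ref{l.bounded}).

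A lozenge fixed by $\gamma\in\pi_1(M)$ gives a $\gamma$-invariant leaf $L$ for which $\psi$ is defined on a side $A$ of the lozenge. By \eqref{e.noloop}, no ray of $A$ is mapped into a stable or an unstable leaf. If the flow is branching, we can choose the lozenge to be fixed by a lift of an iterate of $\beta$. Then Lemma~\ref{l.bounded} gives a contradiction at once.

If the flow is skew, we cut $A$ into two rays and attach a third ray at the same point. For a geodesic flow, one may picture them as running from the center of an ideal triangle to its vertices. The three rays behave like a tripod in a tree: if points on two different rays stay close under iteration, the center stays close to them. This forces one ray to be mapped into a stable leaf, and one into an unstable leaf. Both must be the third ray, so $\psi$ collapses it to a point. That is impossible because $\wh$ is proper.

\section{Leaves transverse to a collapsed Anosov flow}\label{s.leaves}

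\subsection{Setup}\label{ss.setup}

Until \S\ref{ss.end} we assume that $f$ satisfies the hypotheses of Theorem~\ref{t.main} and is not accessible. Let $\Lambda$ be given by Theorem~\ref{t.HHU}. After replacing $f$ and $\beta$ by their squares, the lifts of $\beta$ preserve the orientations of $\cG^s$ and $\cG^u$.

Lifting a homotopy gives a lift $\wh$ of $h$ that commutes with deck transformations. It is proper and uniformly continuous. For $o\in\cO$, let $c_o$ be the curve $\wh(o)$, parametrized by the flow. It is a center curve that leaves every compact set in both directions. The direction in which $\wh$ runs along $E^c$ can be read from the endpoints of a short orbit segment, so it is locally constant. We may thus orient $E^c$ so that all the curves $c_o$ are positively oriented.

Let $G$ be the group of all lifts of all iterates of $f$. It contains $\pi_1(M)$ as a normal subgroup. For each lift $g$ of $f^n$ there is a unique lift $\hat g$ of $\beta^n$ with $g\circ\wh=\wh\circ\hat g$. We let $g$ act on $\cO$ by $\hat g$, so that $g(c_o)=c_{go}$, with orientations preserved.

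The lamination $\wl$ has the following properties.
\begin{enumerate}[label=(P\arabic*),ref=P\arabic*]
\item\label{P1} Each leaf $L$ is a properly embedded plane. The two components of its complement can be named $L^-$ and $L^+$ so that positively oriented center curves cross $L$ only from $L^-$ to $L^+$. In particular, a center curve meets $L$ at most once.
\item\label{P2} Each curve $c_o$ meets some leaf.
\item\label{P3} There is $\eps>0$ such that, whenever $c_o$ misses a leaf $L$, the open $\eps$-neighborhood of $c_o$ lies on one side of $L$.
\item\label{P4} Suppose that leaves $E_n$ contain points converging to a point of a leaf $L$. Then every $c_o$ that crosses $L$ also crosses $E_n$ for large $n$, at points converging to $c_o\cap L$.
\end{enumerate}
Property (\ref{P1}) follows from Theorem~\ref{t.HHU}(i) and Novikov's theorem \cite{CC}, and (\ref{P2}) follows from Theorem~\ref{t.HHU}(ii). Property (\ref{P3}) is uniform transversality of $E^c$ to the compact lamination $\Lambda$. Property (\ref{P4}) is holonomy along a path in $L$.

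\subsection{The shadow of a leaf}

For a leaf $L$ of $\wl$, put
\[
\cO^\pm(L)=\{o\in\cO : c_o\subset L^\pm\},\qquad S(L)=\{o\in\cO : c_o\text{ crosses }L\}.
\]
These three sets partition $\cO$. For $o$ in the \emph{shadow} $S(L)$, let $\psi_L(o)$ be the point $c_o\cap L$. Since $c_o$ lies in $L^-$ just before the crossing and in $L^+$ just after it, $S(L)$ is open and $\psi_L$ is continuous. Moreover $g\,\psi_L(o)=\psi_{gL}(go)$ for all $g\in G$.

\begin{lemma}\label{l.sides}
The set $\cO^-(L)$ is a union of leaves of $\cG^s$, and $\cO^+(L)$ is a union of leaves of $\cG^u$.
\end{lemma}

\begin{proof}
Let $o\in\cO^-(L)$ and $o'\in\cG^s(o)$. In the far future $c_{o'}$ is within $\eps$ of $c_o$, hence in $L^-$ by (\ref{P3}). By (\ref{P1}), all of $c_{o'}$ lies in $L^-$. The second statement is symmetric.
\end{proof}

\subsection{Paths with bounded iterates}

Each leaf of $\wl$ is a plane with two transverse foliations, by stable and by unstable leaves. By the Poincar\'e--Bendixson theorem these leaves are closed subsets of the plane, and a stable leaf meets an unstable leaf at most once. Diameters are always measured in $\mt$.

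\begin{lemma}\label{l.bounded}
Let $C$ be a compact path in a leaf $L$ of $\wl$, and let $g\in G$ be a lift of a positive iterate of $f$. If the sets $g^n(C)$, $n\ge0$, have bounded diameter, then $C$ lies in a stable leaf. If the sets $g^n(C)$, $n\le 0$, have bounded diameter, then $C$ lies in an unstable leaf.
\end{lemma}

\begin{proof}
We prove the first statement. If $C$ is not in one stable leaf, some subpath lies in a product box of $L$ and projects along stable plaques onto a non-trivial unstable arc $J$. Stable arcs are contracted, so the arcs $g^n(J)$ have bounded diameter, while their lengths tend to infinity. For large $n$, the arc $g^n(J)$ therefore contains two points which are at distance at least $1$ along it and as close as we like in $\mt$. By (\ref{P1}) they lie in the same small plaque of $g^n(L)$. By local product structure in that plaque, the unstable leaf containing $g^n(J)$ meets a stable leaf twice, which is impossible.
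\end{proof}

\section{Lozenges and invariant leaves}\label{s.lozenge}

Consider a lozenge with periodic corners $o_1,o_2$, and let $\gamma\ne1$ be a deck transformation fixing them. Then $\gamma$ acts on each side without fixed points. Every $g\in G$ that fixes the corners commutes with $\gamma$. Indeed, conjugation by $g$ is an automorphism of the cyclic stabilizer of $o_1$ in $\pi_1(M)$, and it preserves the direction of translation.

For $o\in A_1^u$, write $o'$ for the point of $A_2^u$ on $\cG^s(o)$. For any leaf $E$ of $\wl$,
\begin{equation}\label{e.side}
o_1\notin\cO^+(E)\ \text{ and }\ o_2\in\cO^+(E)\quad\Longrightarrow\quad A_1^u\subset S(E)\ \text{ and }\ A_2^u\subset\cO^+(E).
\end{equation}
This follows from Lemma~\ref{l.sides}. First, $A_2^u\subset\cO^+(E)$. Then $o\in A_1^u$ is not in $\cO^-(E)$ because $o'$ is not, and it is not in $\cO^+(E)$ because $o_1$ is not.

\begin{proposition}\label{p.leaf}
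There is a leaf $L$ of $\wl$ that separates $c_{o_1}$ from $c_{o_2}$ and is invariant under every $g\in G$ fixing the corners.
\end{proposition}

\begin{proof}
Choose $\gamma$ so that it translates $o_1$ forward, and hence $o_2$ backward. By (\ref{P2}) some leaf $E$ meets $c_{o_1}$. Put $E_n=\gamma^nE$. The curve $c_{o_1}$ crosses these leaves in increasing order, so $E_{n+1}\subset E_n^+$. If $c_{o_2}$ met $E$, it would cross $E_1$ before $E$, giving $E_1\subset E^-$. Hence $c_{o_2}$ lies on one side of $E$. Reversing the flow and inverting $\gamma$ exchanges the two sides of every leaf, and affects neither the hypotheses nor the conclusion. So we may assume that $o_2\in\cO^+(E)$, and then $o_2\in\cO^+(E_n)$ for all $n$.

Let $o\in A_1^u$. By \eqref{e.side}, the curve $c_o$ crosses every $E_n$, necessarily in increasing order, while $c_{o'}\subset E_n^+$. A point of $c_o$ within $\eps$ of $c_{o'}$ lies in every $E_n^+$, by (\ref{P3}). Thus the crossing points converge as $n\to+\infty$ to a point of $c_o$, which lies on some leaf $L(o)$. By (\ref{P4}), $L(p)=L(o)$ for every $p\in A_1^u$ in the open set $S(L(o))$. So $L(o)$ is locally constant, and hence is a single leaf $L$ with $A_1^u\subset S(L)$.

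By (\ref{P4}) again, $L$ meets neither $c_{o'}$, which misses every $E_n$, nor $c_{o_1}$, whose crossings with the $E_n$ leave every compact set. Since $o\in S(L)$, Lemma~\ref{l.sides} excludes $o_1\in\cO^+(L)$ and $o'\in\cO^-(L)$. Therefore $o_1\in\cO^-(L)$ and $o'\in\cO^+(L)$, and the latter gives $o_2\in\cO^+(L)$.

Finally, let $g\in G$ fix the corners. The leaf $gE$ meets $c_{o_1}$, so it lies weakly between $E_k$ and $E_{k+1}$ for some $k$. As $g$ commutes with $\gamma$, the leaf $gE_n$ lies weakly between $E_{n+k}$ and $E_{n+k+1}$. The crossings of $c_{go}$ with the leaves $gE_n$ and with the leaves $E_n$ thus have the same limit. The first limit lies in $gL$ and the second in $L$, so $gL=L$.
\end{proof}

From now on we label the corners so that $o_1\in\cO^-(L)$ and $o_2\in\cO^+(L)$, and we write $A=A_1^u$ and $\psi=\psi_L$. By \eqref{e.side}, $\psi$ is defined on $A$. It commutes with $\gamma$, so \eqref{e.noloop} gives:
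\begin{equation}\label{e.key}
\text{for $o\in A$, no stable or unstable leaf contains both $\psi(o)$ and $\psi(\gamma o)$.}
\end{equation}

\section{Accessibility and ergodicity}\label{s.proof}

We show that each case of Theorem~\ref{t.BF} contradicts the assumptions of \S\ref{ss.setup}.

\subsection{Branching flows}

\begin{proposition}\label{p.fixed}
The flow is not branching.
\end{proposition}

\begin{proof}
Otherwise $\beta$ permutes the finitely many classes of non-separated leaves of $\cG^s$ modulo $\pi_1(M)$. So some lift $g$ of a positive iterate of $f$ fixes one of these leaves, and hence its periodic orbit. This orbit is a corner of a lozenge, to which we apply \S\ref{s.lozenge}. Then $g$ preserves $L$ and $A$, and commutes with $\gamma$ and $\psi$.

Let $I\subset A$ be the segment from a point $o$ to $\gamma o$. The segment $g^nI$ joins $g^no$ to $\gamma g^no$, so it lies in $\gamma^k(I\cup\gamma I)$ for some $k$. Hence the diameter of $g^n\psi(I)$ is at most that of $\psi(I\cup\gamma I)$. By Lemma~\ref{l.bounded}, $\psi(I)$ lies in a stable leaf, contrary to \eqref{e.key}.
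\end{proof}

\subsection{Skew flows}\label{ss.skew}

Now assume that $\cO$ is the strip of Theorem~\ref{t.BF}(ii). An element of $G$ acts as $(x,y)\mapsto(g_1x,g_2y)$, for increasing homeomorphisms $g_1,g_2$ of $\RR$. It preserves the strip, so $g_2$ maps each interval $(x,x+1)$ onto $(g_1x,g_1x+1)$. Thus $g_1=g_2$, and this map commutes with $t\mapsto t+1$. In this way $G$ acts on $\RR$.

Say that $b\in\RR$ \emph{marks} a leaf $E$ of $\wl$ if
\[
\{y=b\}\subset\cO^-(E)\qquad\text{and}\qquad\{x=b\}\subset\cO^+(E),
\]
where these lines are taken inside $\cO$. In that case $gb$ marks $gE$ for every $g\in G$. Let
\[
T=\{(x,b,y)\in\RR^3 : x<b<y<x+1\}.
\]
If $b$ marks $E$ and $(x,b,y)\in T$, then $(x,y)\in S(E)$ by Lemma~\ref{l.sides}. Indeed, this point shares a leaf of $\cG^u$ with $(x,b)\in\cO^-(E)$, and a leaf of $\cG^s$ with $(b,y)\in\cO^+(E)$. The next lemma locates the crossing point, up to bounded error, from the triple alone.

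\begin{lemma}\label{l.triples}
Suppose that $b_n$ marks $E_n$ and that $(x_n,b_n,y_n)\in T$. The points $z_n=\psi_{E_n}(x_n,y_n)$ are bounded in $\mt$ if and only if the triples $(x_n,b_n,y_n)$ lie in a compact subset of $T$.
\end{lemma}

\begin{proof}
In both directions we may pass to subsequences.

Suppose that the triples converge to $(x,b,y)\in T$. The orbit $(x,y)$ is asymptotic to $(x,b)$ in the past and to $(b,y)$ in the future. So it contains a compact segment whose image under $\wh$ begins at distance less than $\eps$ from $c_{(x,b)}$ and ends at distance less than $\eps$ from $c_{(b,y)}$. For large $n$, a nearby segment of the orbit $(x_n,y_n)$ has the same property with respect to $c_{(x_n,b_n)}$ and $c_{(b_n,y_n)}$. By (\ref{P3}) its image begins in $E_n^-$ and ends in $E_n^+$, so it contains $z_n$. Hence the $z_n$ are bounded.

Conversely, suppose that the $z_n$ are bounded. Write $z_n=\wh(w_n)$ with $w_n$ on the orbit $(x_n,y_n)$. Since $\wh$ is proper, we may assume that $w_n$ converges to a point $w$ on some orbit $(x,y)$, and that $b_n\to b\in[x,y]$. If $b=x$, the orbits $(b_n,y_n)$ converge to $(x,y)$, so they contain points converging to $w$. Then $c_{(b_n,y_n)}\subset E_n^+$ comes within $\eps$ of $z_n\in E_n$ for large $n$, contrary to (\ref{P3}). The orbits $(x_n,b_n)$ exclude $b=y$ in the same way. So $(x,b,y)\in T$.
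\end{proof}

Every periodic orbit is a corner of a lozenge. Choose one, and take $\gamma$, $L$, $A$ and $\psi$ as in \S\ref{s.lozenge}. The change of coordinates $(x,y)\mapsto(-x,1-y)$ preserves the strip and reverses the order of the corners. We may therefore assume that
\[
o_1=(x_0,b),\qquad o_2=(b,x_0+1),\qquad A=\{x_0\}\times(b,x_0+1).
\]
By Lemma~\ref{l.sides}, $b$ marks $L$. Fix $o=(x_0,y_0)\in A$ and consider the three rays from $o$ shown in Figure~\ref{fig}:
\[
R_1=\{x_0\}\times(b,y_0],\qquad R_2=\{x_0\}\times[y_0,x_0+1),\qquad R_3=(y_0-1,x_0]\times\{y_0\}.
\]
All their points satisfy $x<b<y$, so $\psi$ is defined on them.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.4]
\fill[gray!18] (-0.35,0) rectangle (0,0.65);
\draw[dashed] (-1.12,-0.12) -- (0.12,1.12);
\draw[dashed] (-0.2,-0.2) -- (0.5,0.5);
\draw (-1,0) -- (0,0) -- (0,1);
\draw[very thick] (-0.35,0) -- (-0.35,0.65);
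\draw[very thick] (-0.7,0.3) -- (-0.35,0.3);
\fill (-0.35,0.3) circle (0.012) node[right] {$o$};
\filldraw[fill=white] (-0.35,0) circle (0.012) node[below] {$o_1$};
\filldraw[fill=white] (0,0.65) circle (0.012) node[right] {$o_2$};
\node[right] at (-0.35,0.13) {$R_1$};
\node[right] at (-0.35,0.5) {$R_2$};
\node[below] at (-0.54,0.3) {$R_3$};
\node[below] at (-0.72,0) {$y=b$};
\node[right] at (0,0.86) {$x=b$};
\end{tikzpicture}
\caption{The three rays in the orbit space, which is the strip between the dashed lines. The lozenge is shaded.}\label{fig}
\end{figure}

\begin{lemma}\label{l.tripod}
Let $p$ and $q$ lie on two different rays. A stable or unstable leaf that contains $\psi(p)$ and $\psi(q)$ also contains $\psi(o)$.
\end{lemma}

\begin{proof}
Let $I$ be the arc from $p$ to $q$ through $o$ in the union of the rays. To each point $r=(x,y)$ of $I$ associate its three \emph{gaps}
\[
[x,b],\qquad [b,y],\qquad [y,x+1].
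\]
Each gap of $r$ contains the corresponding gap of $p$ or that of $q$. For the first two gaps this holds because $x$ and $y$ are monotone along $I$. The third gap shrinks as one moves toward $o$ along $R_1$, and as one moves away from $o$ along $R_2$ or $R_3$. So it shrinks along $I$ from $r$ to one of the endpoints.

Suppose that $\psi(p)$ and $\psi(q)$ lie on one stable leaf. For $n\geq0$, choose a lift $g_n$ of $f^n$ so that the sequence $g_n\psi(p)$ is bounded. Then $g_n\psi(q)$ is bounded too. Apply Lemma~\ref{l.triples} to the leaves $g_nL$, which are marked by $g_nb$. It shows that $g_nb$ is bounded, and that the images under $g_n$ of the gaps of $p$ and $q$ have lengths bounded away from zero. By the first paragraph, the same lower bound holds for the gaps of every $r\in I$. Hence the triples $(g_nx,g_nb,g_ny)$, for $n\ge0$ and $(x,y)\in I$, lie in a compact subset of $T$.

By the other direction of Lemma~\ref{l.triples}, the set $\bigcup_n g_n\psi(I)$ is bounded. Since $g_n$ differs from $\wf^{\,n}$ by a deck transformation, Lemma~\ref{l.bounded} shows that $\psi(I)$ lies in a stable leaf. For an unstable leaf, use $n\le0$.
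\end{proof}

\begin{proposition}\label{p.skew}
The flow is not skew.
\end{proposition}

\begin{proof}
Let $\ell^s$ and $\ell^u$ be the stable and unstable leaves through $\psi(o)$. We claim that $\psi$ maps one of the three rays into $\ell^s$.

Suppose that $\psi(R_i)$ leaves $\ell^s$. Take a product box in $L$ around the segment of $\ell^s$ from $\psi(o)$ to the point where $\psi(R_i)$ first leaves it. In this box $\psi(R_i)$ meets all stable plaques close enough to $\ell^s$ on at least one side. If this happened for all three rays, two of them would use the same side. Their images would then meet a common stable leaf other than $\ell^s$, contrary to Lemma~\ref{l.tripod}. This proves the claim. In the same way, $\psi$ maps one of the rays into $\ell^u$.

Each of $R_1$ and $R_2$ is a ray of $A$, so it contains a point together with its image under $\gamma$. By \eqref{e.key}, neither is mapped into $\ell^s$ or into $\ell^u$. Therefore
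\[
\psi(R_3)\subset\ell^s\cap\ell^u=\{\psi(o)\}.
\]
So every orbit in $R_3$ meets the compact set $\wh^{-1}(\psi(o))$. But $R_3$ leaves every compact subset of $\cO$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{ss.end}

If $f$ were not accessible, Propositions~\ref{p.fixed} and~\ref{p.skew} would exclude both cases of Theorem~\ref{t.BF}. Hence $f$ is accessible. If a collapsed Anosov flow preserves volume, every point is non-wandering by Poincar\'e recurrence, so it is accessible. If it is also $C^{1+}$, it is a K-system by Theorem~\ref{t.BW}. \qed

\begin{thebibliography}{HHU3}

\bibitem[Ba]{Bar} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995).

\bibitem[BFP]{BFP} T. Barthelm\'e, S. Fenley, R. Potrie, \emph{Collapsed Anosov flows and self orbit equivalences}, arXiv:2008.06547.

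\bibitem[BG]{BG} T. Barthelm\'e, A. Gogolev, \emph{A note on self orbit equivalences of Anosov flows and bundles with fiberwise Anosov flows}, Math. Res. Lett. \textbf{26} (2019).

\bibitem[BM]{BM} T. Barthelm\'e, K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BW]{BW} K. Burns, A. Wilkinson, \emph{On the ergodicity of partially hyperbolic systems}, Ann. of Math. \textbf{171} (2010).

\bibitem[CC]{CC} A. Candel, L. Conlon, \emph{Foliations I, II}, Graduate Studies in Mathematics 23 and 60, Amer. Math. Soc.

\bibitem[CHHU]{CHHU} P. Carrasco, F. Rodriguez Hertz, J. Rodriguez Hertz, R. Ures, \emph{Partially hyperbolic dynamics in dimension three}, Ergodic Theory Dynam. Systems \textbf{38} (2018).

\bibitem[FU]{FU} Z. Feng, R. Ures, \emph{Accessibility of collapsed Anosov flows}, arXiv:2611.06210.

\bibitem[Fe1]{Fen-an} S. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. \textbf{139} (1994).

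\bibitem[Fe2]{Fen-qg} S. Fenley, \emph{Quasigeodesic Anosov flows and homotopic properties of flow lines}, J. Differential Geom. \textbf{41} (1995).

\bibitem[Fe3]{Fen-br} S. Fenley, \emph{The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. \textbf{73} (1998); arXiv:math/9411204.

\bibitem[Fe4]{Fen-gg} S. Fenley, \emph{Foliations with good geometry}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[Fe5]{Fen-surf} S. Fenley, \emph{Surfaces transverse to pseudo-Anosov flows and virtual fibers in 3-manifolds}, Topology \textbf{38} (1999).

\bibitem[FP1]{FP-hyp} S. Fenley, R. Potrie, \emph{Ergodicity of partially hyperbolic diffeomorphisms in hyperbolic 3-manifolds}, Adv. Math. \textbf{401} (2022); arXiv:1809.02284.

\bibitem[FP2]{FP-caf} S. Fenley, R. Potrie, \emph{Accessibility and ergodicity for collapsed Anosov flows}, arXiv:2103.14630.

\bibitem[FP3]{FP-pA} S. Fenley, R. Potrie, \emph{Partial hyperbolicity and pseudo-Anosov dynamics}, arXiv:2102.02156.

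\bibitem[FP4]{FP-class} S. Fenley, R. Potrie, \emph{Partially hyperbolic diffeomorphisms, ergodicity, and transverse foliations in dimension 3}, arXiv:2510.15176.

\bibitem[HHU1]{HHU-acc} F. Rodriguez Hertz, J. Rodriguez Hertz, R. Ures, \emph{Accessibility and stable ergodicity for partially hyperbolic diffeomorphisms with 1D-center bundle}, Invent. Math. \textbf{172} (2008).

\bibitem[HHU2]{HHU-dim3} F. Rodriguez Hertz, J. Rodriguez Hertz, R. Ures, \emph{Partial hyperbolicity and ergodicity in dimension three}, J. Mod. Dyn. \textbf{2} (2008).

\bibitem[HHU3]{HHU-tori} F. Rodriguez Hertz, J. Rodriguez Hertz, R. Ures, \emph{Tori with hyperbolic dynamics in 3-manifolds}, J. Mod. Dyn. \textbf{5} (2011).

\bibitem[Th]{Th} W. Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\end{thebibliography}

\end{document}
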